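\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\header}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\meet}{\operatorname{int}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Flow Routing on a Terrain in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When rain falls on a terrain, depressions fill one after another and spill into their neighbors. In the multiflow-direction (MFD) model each spill may change the flow on most edges, and the published algorithms that follow this process take quadratic time in the worst case. We show how to follow it to high precision in near-linear time. There are three results.

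(i) Given a terrain with $n$ vertices, a rain distribution $R$ with $|R|$ changes, and $q$ pairs (edge, time), a randomized algorithm computes the flood times of all vertices and the $q$ flow rates to precision $\eps$ in $(n+|R|+q)L^{O(1)}$ time. Here $L$ is logarithmic in the input size, in $1/\eps$, and in the ratio of the rain volume to the smallest depression volume.

(ii) In any planar acyclic flow network, the fraction of the water at $u$ that passes through $w$ is, up to an additive $\eps$, the inner product of two labels of size $\polylog(n/\eps)$. All labels can be computed in $n\polylog(n/\eps)$ time.

(iii) Both results follow from a structure theorem. If the vertices are listed along the contour of a random drainage tree, then the matrix of these fractions has a hierarchical low-rank structure. This holds for arbitrary flow weights, and in all states of the flood at once.
\end{abstract}

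\section{Introduction}

Flood-risk analysis asks when each part of a terrain will be under water, and how much water will run along a given edge in the meantime. The terrain is a triangulated surface with $n$ vertices, and water moves along its edges. In the single flow-direction (SFD) model a vertex passes its water to one lower neighbor. In the more realistic multiflow-direction (MFD) model it divides the water among all of them. A depression that fills can then redirect its inflow over a large part of the terrain, and this can happen $\Theta(n)$ times.

We consider three problems under the MFD model:
\begin{itemize}
\item \emph{Flood-time queries}: given a rain distribution, find for every vertex the time at which it is flooded.
\item \emph{Flow queries}: find the flow rates of given edges at given times, or of one edge as a function of time.
\item \emph{Transfer queries}: preprocess the terrain so as to report, for vertices $u$ and $w$, the fraction of the water at $u$ that passes through $w$.
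\end{itemize}

\header{Related work.}
When water does not split, all fill times can be found in $O(n\log n)$ time~\cite{LS05}, and there are I/O-efficient algorithms~\cite{ARZ10} and fast query structures~\cite{RLA17}. For the MFD model, Lowe and Agarwal~\cite{LA19} find the region flooded by a fixed volume of rain in $O(n\log n)$ time. Repeating this at $1/\eps$ time steps gives flood times at a cost proportional to $n/\eps$. Lowe, Svendsen, Agarwal and Arge~\cite{LSAA20} compute all flow-rate functions, and hence all flood times, in $O(n(\chi+k)\log n)$ time. Here $\chi$ is the height of the merge tree and $k$ is the number of times the rain changes. This is $O(n^2\log n)$ even for steady rain, and their faster algorithm for a single edge applies only to the SFD model.

A transfer query asks for a weighted count of paths in a planar acyclic graph. Bez\'akov\'a and Searns~\cite{BS18} count such paths exactly with $O(n^{3/2})$ space and $O(\sqrt n)$ query time. Bar-Natan et al.~\cite{BCG21} show that labels for counting shortest paths exactly in planar graphs need polynomial size. Thorup~\cite{Tho04} gives small labels for reachability and for $(1+\eps)$-approximate distances; the latter grow linearly with $1/\eps$.

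Logarithmic dependence on $1/\eps$ is familiar from the fast multipole method~\cite{GR87} and from hierarchical matrices for elliptic and convection-dominated equations~\cite{BH03,SAA25}. There the clusters come from geometry and the rank bounds from analytic estimates. Such matrices can be recovered from matrix-vector products when the clusters and their near neighbors are prescribed~\cite{LLY11,Yes26}. A flow network with arbitrary weights comes with none of this information.

\header{Our results.}
The three results appear in the text in the reverse of the following order.

(i) All flood times and $q$ flow rates can be computed in time linear in $n+|R|+q$, up to a factor that is polylogarithmic in the input size, the volume ratio and $1/\eps$ (Theorem~\ref{thm:main}). For steady rain this gives every flood time with relative error $\eps$. The flow-rate function of one edge can be computed within the same bound (Corollary~\ref{cor:main}).

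(ii) Transfer queries in any planar acyclic network can be answered from labels of size $\polylog(n/\eps)$, which are built in near-linear time (Theorem~\ref{thm:labels}).

(iii) Let every vertex choose an SFD edge at random according to its MFD weights, and list the vertices along the contour of the resulting tree. In every partition of this list into intervals, almost every interval interacts with all but a few others through a matrix of polylogarithmic numerical rank (Theorem~\ref{thm:local}).

The idea behind (iii) is that a large minor certifies a bundle of disjoint paths that is not too unlikely. Such bundles rarely meet each other or the random tree, and in the plane this limits their number. The proof uses path switching~\cite{Lin73,GV85}, a count of two-colorings like that in~\cite{RS05}, and recursive bisection as in~\cite{PST00}. For (i) we divide the time axis and keep only the vertices that matter in each part, as in offline dynamic algorithms~\cite{Epp94}.

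Unlike the algorithms of~\cite{LSAA20}, ours are randomized and approximate. We do not optimize the powers of the logarithms, which are large.

\section{Preliminaries \& Models}

We work in the real RAM with square roots and uniform random numbers. Logarithms are binary, and $C$ denotes a sufficiently large absolute constant.

\subsection{Flow Networks}

A \emph{flow network} $\cM$ is a connected plane graph on $n\ge2$ vertices of distinct heights, with every edge directed downward. Edges have weights $\lambda(e)\ge0$, and the weights leaving a vertex sum to at most $1$. A drop of water leaves a vertex along $e$ with probability $\lambda(e)$, and stops with the remaining probability. Let $G(u,w)$ be the probability that a drop placed at $u$ visits $w$. Any planar acyclic graph with such weights becomes a flow network if we take a topological order as heights and add edges of weight zero.

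\header{Merge tree.}
Let $D(v)$ be the component of $v$ in the subgraph induced by the vertices no higher than $v$. The \emph{children} of $v$ are the highest vertices of the components of $D(v)-v$. This defines a rooted tree on all vertices, in which $D(v)$ is the subtree of $v$. Every edge of $\cM$ leads from a vertex to one of its descendants. For a child $a$ of $v$, let $\lambda_a$ be the probability distribution proportional to $\lambda$ on the edges from $v$ into $D(a)$. It is arbitrary if all these weights vanish.

Each non-leaf has one \emph{heavy} child, with the largest subtree; its other children are \emph{light}. Following heavy children partitions the tree into \emph{heavy paths}. A root-to-leaf path meets at most $1+\log n$ of them.

\header{States.}
A \emph{state} is a set $S$ of non-root vertices that is closed under taking descendants. The other vertices are \emph{alive}. Let $\pi_S(w)$ be the lowest alive ancestor of $w$, which is $w$ itself if $w$ is alive.

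In the network $\cM_S$, a drop at an alive vertex $v$ either stops or picks an alive child $a$, according to fixed probabilities. It then draws an edge $(v,w)$ from $\lambda_a$ and moves to $\pi_S(w)$. The graph of $\cM_S$ arises by contracting each maximal subtree in $S$ into its parent, so it is plane. Let $G_S(u,w)$ be the probability that a drop placed at $u$ in $\cM_S$ visits $w$. For $S=\emptyset$ and the probabilities given by $\lambda$, this is $G$.

\subsection{Flooding Model}

We use the model of~\cite{LA19,LSAA20}. The finite vertices of a terrain form a flow network whose weights sum to $1$ at every non-sink. We make the usual assumption that negative saddles, at which two depressions merge, are simple. The lower neighbors of such a saddle $v$ then form two contiguous wedges, one in each depression.

For each wedge we insert an \emph{inlet} vertex just below $v$. The inlet takes over the edges of the wedge, with normalized weights, and receives their total weight on a single edge from $v$. Now every vertex has at most two children, and a vertex with two children has just two outgoing edges, one to each child.

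For a non-root vertex $a$, let $\Vol(a)>0$ be the volume of the depression that contains $a$ and reaches up to the height of its parent. An inlet and its child have the same volume. The root has infinite volume. Let $\sigma_a(t)$ be the amount of water in the depression of $a$ at time $t$. We call $a$ \emph{full} once $\sigma_a(t)=\Vol(a)$.

The full vertices form a state $S(t)$, with $S(0)=\emptyset$. At time $t$, rain on $u$ appears at $\pi_{S(t)}(u)$ and flows through $\cM_{S(t)}$. A vertex with two alive children divides its water according to $\lambda$. A vertex with one alive child sends all its water into the depression of that child. An alive vertex without alive children is a \emph{pool}; water stops there and adds to the contents of all depressions that contain it. The \emph{flood time} of a non-sink is the time at which all its children are full. The \emph{flow rate} of an edge is considered only while its ends are not flooded.

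\header{Rain distribution.}
The rain rate $R(v,t)\ge0$ is given for $t\in[0,T]$. It is piecewise constant and right-continuous in $t$, and $|R|$ counts the pairs $(v,t)$ at which it changes. Let $\rho$ be the largest total rate, and let $\Phi=\max\{1,\ \rho T/\min_a\Vol(a)\}$.

\section{The Drainage Order}\label{sec:order}

For every vertex $v$ and every child $a$ of $v$, draw one edge from $\lambda_a$, all independently. By induction, the edges drawn inside $D(v)$ form a spanning tree of $D(v)$. Hence all of them form a spanning tree $\cT$, the \emph{drainage tree}. Walk around $\cT$ in the plane and list the vertices in the order of their first visits. This \emph{drainage order} can be computed in $O(n\log n)$ time.

Let the rows and columns of a matrix $M$ be indexed by one ordered set. We call $M$ \emph{$(\ell,\theta)$-local} if, in every partition of this set into $k$ intervals, all but $k/100$ of the intervals $A$ have the following property in both $M$ and $M^{\top}$:
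\begin{quote}
After the columns of fewer than $\ell$ intervals are deleted, the rows in $A$ are entrywise within $\theta$ of a matrix of rank less than $\ell$.
\end{quote}
Principal submatrices of $M$ are again $(\ell,\theta)$-local. A matrix entrywise within $\nu$ of $M$ is $(\ell,\theta+\nu)$-local.

Fix $0<\eta<1/2$, and set
\[
\Lambda=\log n\cdot\log(n/\eta),\qquad \ell=\lceil C_0\Lambda\log^4n\rceil
\]
for a large constant $C_0$. The goal of this section is to show that all matrices $G_S$ are $(\ell,\eta)$-local in the drainage order.

\subsection{Intersections of Linkages}

Consider any acyclic multigraph on at most $n$ vertices with nonnegative weights that sum to at most $1$ out of each vertex. A \emph{linkage} $\cP$ is a set of vertex-disjoint directed paths, which may be single vertices. Its weight $\wt(\cP)$ is the product of its edge weights. Let $\meet(\cP,\cQ)$ be the number of pairs $(P,Q)\in\cP\times\cQ$ that share a vertex. We show that large values of $\meet$ are exponentially unlikely.

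Let $\cP$ be red with $a$ paths and $\cQ$ blue with $b$ paths. Fix the four sets of first and last vertices of $\cP$ and of $\cQ$. Let $U$ be the multiset union of their edges, so that $\wt(\cP)\wt(\cQ)=\wt(U)$. A vertex is \emph{shared} if it lies on both linkages; this is determined by $U$ and the four sets. A \emph{fork} is a vertex that two distinct edges of $U$ leave. Let $f(U)$ be the number of forks.

Place $a+b$ uncolored tokens on the first vertices, and visit the vertices in topological order. At each vertex, remove as many tokens as there are paths that should end there, and move every remaining token independently, like a drop. The tokens traverse exactly $U$ with probability $2^{f(U)}\wt(U)$. Therefore
\begin{equation}\label{eq:tokens}
\sum_U2^{f(U)}\wt(U)\le1 .
\end{equation}

From a fork, follow each of the two branches until it reaches a shared vertex or its path ends. The fork is \emph{closed} if both branches arrive at the same shared vertex, and \emph{open} otherwise. Let $f'(U)$ be the number of open forks. The last common vertex of an intersecting pair $(P,Q)$ is an open fork or the last vertex of $P$ or $Q$. Distinct pairs give distinct vertices. Hence $\meet(\cP,\cQ)\le a+b+f'(U)$.

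Given $U$, the pair $(\cP,\cQ)$ is determined by choosing the red branch at every fork. Consider a branch of an open fork. Suppose it arrives at a shared vertex together with a branch of another fork. Then that fork is open too. The two branches have different colors, so each of the two choices determines the other.

In all other cases the four sets dictate the color of the branch. Either it reaches an unshared last vertex, or it meets a path of known color, namely one that has passed no shared vertex since it began or since a path of the other color ended on it. So every open fork is forced or tied to another open fork, and at most $2^{f(U)-f'(U)/2}$ pairs have union $U$.

By~\eqref{eq:tokens}, the sum of $\wt(\cP)\wt(\cQ)2^{\meet(\cP,\cQ)/2}$ over all pairs with the given four sets is at most $2^{(a+b)/2}$. There are at most $n^{2(a+b)}$ choices of these sets, which gives the following.

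\begin{lemma}\label{lem:link}
For all $a,b\ge0$,
\[
\sum_{|\cP|=a,\ |\cQ|=b}\wt(\cP)\wt(\cQ)\,2^{\meet(\cP,\cQ)/2}\le n^{3(a+b)} .
\]
\end{lemma}

\subsection{Bundles}

\header{A good drainage tree.}
For a non-leaf $v$, let $(v,w)$ be the edge drawn for its heavy child. Let $F(v)$ be the lowest ancestor of $w$, possibly $w$ itself, on the heavy path of $v$. The vertices $F(v)$ are independent, and $F(v)$ lies below $v$. Let $\cM^*$ be the acyclic graph in which $(v,u)$ has weight $\Pr[F(v)=u]$. A linkage $\cQ$ of $\cM^*$ lies in the forest $F=\{(v,F(v))\}$ with probability equal to its weight $\wt^*(\cQ)$. Summing over linkages of $\cM^*$, define
\[
Z=\sum_{\cR}\ \sum_{\cQ\subseteq F}\wt^*(\cR)\,2^{\meet(\cR,\cQ)/2}\,n^{-4(|\cR|+|\cQ|)} .
\]
By Lemma~\ref{lem:link}, $\mathbb E Z\le\sum_{a,b}n^{-a-b}\le4$. So $Z\le4/\eta$ with probability at least $1-\eta$. We assume this from now on. It is the only random event we need, and it does not involve a state.

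\header{Spread intervals.}
Fix a state $S$ and a partition of its alive vertices into $k$ intervals. Call an interval $A$ \emph{spread} if $|\det G_S[I,J]|\ge\eta^\ell$ for some $\ell$-sets $I$ and $J$ such that $I\subseteq A$ and the vertices of $J$ lie in $\ell$ different intervals.

Suppose $A$ is not spread. Run Gaussian elimination on its rows, always taking a pivot of absolute value above $\eta$ in an interval that has not yet supplied one. The product of the pivots is a minor up to sign, so the process stops after fewer than $\ell$ steps. Outside the intervals used, all residual entries are at most $\eta$ in absolute value. Thus $A$ has the property required for locality in $G_S$.

It suffices to show that at most $k/200$ intervals are spread. The argument for $G_S^\top$ is the same, with the two ends of every path exchanging roles.

\header{Choosing the bundles.}
By the Lindstr\"om--Gessel--Viennot lemma~\cite{Lin73,GV85}, $\det G_S[I,J]$ is a signed sum of the weights of the linkages from $I$ to $J$ in $\cM_S$. For a spread interval $A$, these weights therefore sum to at least $\eta^\ell$. Choose one such linkage $\cP_A$, the \emph{bundle} of $A$, with probability proportional to its weight, independently for different $A$.

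Given a linkage $\cP$ from $I$ to $J$, cut each path before every vertex that lies on a new heavy path or is the lowest alive vertex of its heavy path. Paths descend in the merge tree, so this gives a set $\cP^*$ of $O(\ell\log n)$ disjoint pieces. We claim that for every set $\cR$ of pieces,
\begin{equation}\label{eq:push}
\Pr[\cP_A^*=\cR]\le\eta^{-\ell}\wt^*(\cR).
\end{equation}

To see this, repeat all edge draws independently, obtaining a forest $F'$. Let each alive vertex also pick a child or stop, as in $\cM_S$. This selects at most one edge of $\cM_S$ out of each vertex, and the selection contains $\cP$ with probability $\wt(\cP)$. It contains at most one linkage from $I$ to $J$, because each path must end at the first vertex of $J$ that it meets.

If the selection contains $\cP$, then $\cP^*\subseteq F'$. Indeed, let $u,u'$ be consecutive on a piece. Then $u$ picked its heavy child, and $u'=\pi_S(F'(u))$. If $F'(u)$ were not alive, $u'$ would be the lowest alive vertex of its heavy path, and we would have cut before it. So the linkages with $\cP^*=\cR$ have total weight at most $\wt^*(\cR)$, which proves~\eqref{eq:push}.

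Taking expectations over the bundles, Lemma~\ref{lem:link} and~\eqref{eq:push} give, for $A\ne A'$,
\[
\mathbb E\,2^{\meet(\cP_A,\cP_{A'})/2}\le\eta^{-2\ell}n^{6\ell},\qquad
\mathbb E\sum_{\cQ\subseteq F}2^{\meet(\cP_A^*,\cQ)/2}n^{-4(|\cP_A^*|+|\cQ|)}\le\eta^{-\ell}Z .
\]
By Markov's inequality and a union bound over the at most $n$ intervals and their pairs, we can fix the bundles so that
\begin{align}
\meet(\cP_A,\cP_{A'})&=O(\ell\Lambda)&&\text{for all }A\ne A',\label{eq:bb}\\
\meet(\cP_A^*,\cQ)&=O(|\cQ|\log n+\ell\Lambda)&&\text{for all $A$ and all linkages }\cQ\subseteq F.\label{eq:bf}
\end{align}

\header{Bundles and tree paths.}
The contraction that produces $\cM_S$ turns $\cT$ into a spanning tree $\cT_S$ of $\cM_S$. Consider $d$ undirected paths in $\cT_S$ that together use each edge at most four times. We bound their intersections with one bundle $\cP_A$.

For a heavy path $H$, let $D_H$ be the set of alive vertices in the subtree of its top vertex. This set spans a subtree of $\cT_S$, and each vertex lies in $O(\log n)$ such sets. Root $\cT_S$ arbitrarily. If a tree path $\tau$ meets $D_H$, then either its vertex nearest the root lies in $D_H$, or it uses the edge just above the subtree $D_H$. The bundle visits $O(\ell\log n)$ heavy paths. So there are $O((d+\ell)\log n)$ pairs $(\tau,H)$ such that $\tau$ meets $D_H$ and the bundle visits $H$.

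Fix such a pair. In the subtree on $D_H$, contract into each vertex of $H$ the subtrees of its light children. The result is a tree on the alive vertices of $H$. Rooted at the lowest of them, it gives every other vertex $v$ the parent $\pi_S(F(v))$, which is $F(v)$ unless it is the root. The image of $\tau\cap D_H$ is a path that contains every vertex of $\tau$ on $H$. Remove its lowest vertex, the \emph{apex}. What remains is at most two directed paths of $F$, the \emph{legs}.

If $v$ lies on a leg of $\tau$, then $\tau$ uses the edge drawn for the heavy child of $v$. Hence every vertex lies on at most four legs. Color the legs greedily, in increasing order of the height of their last vertices. A leg can meet an earlier one only if that one contains its last vertex, so four colors suffice. The legs thus form four linkages in $F$, with $O((d+\ell)\log n)$ paths in total. We apply~\eqref{eq:bf} to each of them. Each apex lies on at most one path of the bundle, and we obtain the following.

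\begin{lemma}\label{lem:tree}
Let $d$ paths of $\cT_S$ together use each edge at most four times. For each bundle, $O((d+\ell)\Lambda)$ pairs of one of these paths and a path of the bundle share a vertex.
\end{lemma}

\subsection{Counting the Spread Intervals}

Suppose there are $s$ spread intervals. We turn their bundles into a graph with $s\ell$ edges and few crossings.

\header{The graph.}
Thicken $\cT_S$ to a topological disc. Contraction preserves the order of the walk around the tree. So every alive vertex has a short arc of the boundary next to it, and these arcs appear in the drainage order. Give each end of each bundle path its own point on the arc of its vertex.

The $\ell$ first points of a bundle form a \emph{home group}. Split the last points that lie in any one interval into \emph{far groups} of $\ell$ consecutive points, with possibly one smaller group. There are $g\le2s+k$ groups. The \emph{span} of a group is the boundary arc from its first to its last point. Home spans are pairwise disjoint, and so are far spans.

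Let $\Gamma$ have a node for every group and an edge for every bundle path. It has $s\ell$ edges and maximum degree at most $\ell$. It is simple, because the paths of a bundle end in different intervals.

\header{The drawing.}
Place each node at the first point of its group. Join it to every point of the group by a curve inside the disc, called a \emph{tether}. To draw the tethers, cut across each thickened edge, map the disc to a round one so that these cuts become straight, and use straight chords. Then each tether follows the path in $\cT_S$ between its ends, and tethers of groups with disjoint spans are disjoint. A tether uses only tree edges along which its span runs, and at most four spans run along any edge.

Draw each edge of $\Gamma$ as a tether, followed by a curve close to the bundle path, followed by a tether. Two of these pieces can meet only if their underlying paths share a vertex. In the subgraph induced by any $d$ nodes, we count the intersecting pairs of pieces as follows.
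\begin{itemize}
\item Two bundle paths: $O(d^2\ell\Lambda)$ pairs, by~\eqref{eq:bb}.
\item A bundle path and a tether: split the tethers into $\ell$ classes with at most one tether per group. Lemma~\ref{lem:tree}, applied to each class and each bundle, gives $O(d\ell(d+\ell)\Lambda)$ pairs.
\item Two tethers: $O(d\ell^2)$ pairs, since only $O(d)$ pairs of spans overlap.
\end{itemize}
After a small perturbation into general position, $O(d\ell(d+\ell)\Lambda)$ pairs of edges cross.

\header{Bisection.}
We use a theorem of Kolman and Matou\v sek~\cite{KM04}. If a graph on $d$ nodes has a drawing in which $x$ pairs of edges cross, then one can delete
\[
O\Bigl(\log d\,\Bigl(\sqrt x+\sqrt{\textstyle\sum_v\deg(v)^2}\Bigr)\Bigr)
\]
edges so that no component has more than $2d/3$ nodes. For an induced subgraph of $\Gamma$ with $d\ge\ell/1000$, this is $O(d\sqrt{\ell\Lambda}\log n)$ edges.

Apply the theorem repeatedly until all components have fewer than $\ell/1000$ nodes. There are $O(\log n)$ rounds, so $O(g\sqrt{\ell\Lambda}\log^2n)$ edges are deleted. This is at most $g\ell/2000$ if $C_0$ is large. Since $\Gamma$ is simple, at most $g\ell/2000$ edges remain. Hence $s\ell\le(2s+k)\ell/1000$, and $s\le k/998$. This completes the proof of the structure theorem.

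\begin{theorem}\label{thm:local}
Let $\cM$ be a flow network on $n$ vertices, and let $0<\eta<1/2$. There is an $\ell=O(\log^5n\,\log(n/\eta))$ such that, with probability at least $1-\eta$, the matrices $G_S$ of all states $S$ are simultaneously $(\ell,\eta)$-local in the drainage order.
\end{theorem}

\section{Transfer Queries}\label{sec:labels}

Let $M$ be an $m\times m$ matrix that is $(\ell,\theta)$-local, where $\ell$ and $\theta>0$ are known. We compute sparse labels for $M$ using only products of $M$ and $M^\top$ with vectors. The telescoping form below is that of~\cite{BCR91}; see also~\cite{Yes26}. Here we must also discover which clusters can be compressed, and which others they interact with.

Fix $N\ge\max\{m,2\}$. In this section \emph{small} means at most $N^{O(1)}\theta$, and \emph{few} means at most $(\ell\log N)^{O(1)}$. We assume $\ell<m$, since otherwise we can read off all of $M$.

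We maintain a partition of the index set into intervals called \emph{clusters}. Each cluster $A$ has matrices $U_A$ and $V_A$ with $|A|$ rows and at most $\ell$ orthonormal columns. Initially the clusters are singletons and $U_A=V_A=(1)$. Let $U$ and $V$ be the block-diagonal matrices that these form, and let $K=U^\top MV$.

In each round we pair consecutive clusters into \emph{blocks}, possibly with one unpaired block at the end. Let $K_B$ consist of the at most $2\ell$ rows of $K$ that belong to block $B$. By locality, all but one percent of the blocks are \emph{good}. This means that, outside at most $2\ell^2$ exceptional columns, $K_B$ is within Frobenius distance $\mu=m\theta$ of a matrix of rank less than $\ell$, and that the same holds in $K^\top$.

For each block we seek an orthogonal matrix $[Q_B\ Q_B^\perp]$, where $Q_B$ has at most $\ell$ columns, and a matrix $E_B$ with few nonzero entries, such that $(Q_B^\perp)^\top K_B-E_B$ has small entries. All blocks use the same random test vectors, so a round needs few products with $K$.

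\header{Finding the subspace.}
Put each column in a sample $J$ independently with probability $p=1/(200\ell^2)$. Write $K_J$ for the sampled columns of $K_B$. Compute $K_J\Omega$, where $\Omega$ is a random sign matrix with $C\ell$ columns. A strong rank-revealing QR factorization~\cite{GE96} finds $[Q_B\ Q_B^\perp]$ in polynomial time, with $\|(Q_B^\perp)^\top K_J\Omega\|$ at most a polynomial in $\ell$ times the $(\ell+1)$st singular value of $K_J\Omega$.

Suppose $B$ is good. With probability at least $0.99$ the sample avoids the exceptional columns, and then this singular value is small. With probability at least $0.99$, the matrix $\Omega$ shrinks no vector in the row space of $K_J$; this is the standard subspace embedding property~\cite{Woo14}. If both events occur, $\|(Q_B^\perp)^\top K_J\|$ is small.

We pass from the sample to all columns by an argument of Cohen et al.~\cite{CLM15}. For a column $k_j$ of $K_B$, let
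\[
\xi_j=k_j^\top\bigl(K_{J\setminus j}K_{J\setminus j}^\top+\mu^2I\bigr)^{-1}k_j .
\]
By the Sherman--Morrison formula, $\sum_{j\in J}\xi_j/(1+\xi_j)$ is the trace of $K_J^\top(K_JK_J^\top+\mu^2I)^{-1}K_J$, which is at most $2\ell$. Since $\xi_j$ is independent of whether $j\in J$, the expected number of $j$ with $\xi_j>1$ is at most $4\ell/p$. With probability at least $0.99$, this number is at most $\kappa=400\ell/p$.

If $\xi_j\le1$, the Cauchy--Schwarz inequality gives $(z^\top k_j)^2\le\|z^\top K_J\|^2+\mu^2$ for every unit vector $z$. So outside $\kappa$ columns, all entries of $(Q_B^\perp)^\top K_B$ are bounded by a known small number $\mu'$.

\header{Finding the sparse part.}
We recover each row of this matrix by bit testing, as in~\cite{CM05}. Hash the columns into $10\kappa$ buckets. Measure the sum over each bucket and, for each bit position, the sum over those indices in the bucket that have this bit set.

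Suppose an entry exceeds $4m\mu'$ in absolute value, and its bucket contains no other of the $\kappa$ columns. Then its index can be read off by comparing each bit sum with half the bucket sum, in absolute value. Repeat this $O(\log N)$ times, and estimate each index that was read off by the median of its bucket sums. With probability $1-N^{-C}$, this gives a matrix $E_B$ with few nonzeros and entrywise error at most $4m\mu'$.

Finally, we test the result. We accept it if $(Q_B^\perp)^\top K_B-E_B$ maps $O(\log N)$ fresh random sign vectors to vectors with entries of absolute value at most $4m^2\mu'$. A correct result always passes. If some entry of the error exceeds $4m^2\mu'$ in absolute value, each vector detects this with probability at least $1/2$.

\header{Merging.}
We do the same for $K^\top$, obtaining $\tilde Q_B$, $\tilde Q_B^\perp$ and $\tilde E_B$. If both results are accepted, the block becomes one cluster. Let $Q$ be block-diagonal, equal to $Q_B$ on merged blocks and to the identity elsewhere. Assemble $Q_\perp$ and $E$ from the merged blocks, and define $\tilde Q,\tilde Q_\perp,\tilde E$ likewise. The new bases are $U'=UQ$ and $V'=V\tilde Q$. With $K'=U'^\top MV'$ we have
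\[
UKV^\top-U'K'V'^\top=UQ_\perp(Q_\perp^\top K)V^\top+UQQ^\top(K\tilde Q_\perp)\tilde Q_\perp^\top V^\top .
\]
Up to a small error, the right-hand side equals
\[
(UQ_\perp E)\,V^\top+(UQQ^\top)\,(V\tilde Q_\perp\tilde E)^\top .
\]
Every row of each of these four factors has few nonzeros.

A good pair is merged with probability at least $0.9$. So among $k\ge2$ clusters the expected number of merges is at least $k/5$. After $O(\log N)$ rounds, one cluster remains with probability $1-N^{-C}$, and we compute its matrix $K$, of size at most $\ell\times\ell$, directly. Initially $UKV^\top=M$. Summing the identities above and concatenating the factors, we obtain the following.

\begin{lemma}\label{lem:learn}
Let $M$ be an $(\ell,\theta)$-local $m\times m$ matrix, and let $N\ge\max\{m,2\}$. With $(\ell\log N)^{O(1)}$ products by $M$ and $M^\top$, and $m(\ell\log N)^{O(1)}$ further time, one can compute vectors $x_u,y_w$ with $(\ell\log N)^{O(1)}$ nonzeros each. With probability at least $1-N^{-4}$, they satisfy $|M(u,w)-\langle x_u,y_w\rangle|\le N^{O(1)}\theta$ for all $u,w$.
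\end{lemma}

A product with $G$ or $G^\top$ takes one pass over the network. We apply Theorem~\ref{thm:local} and Lemma~\ref{lem:learn} with $N=n/\eps$ and $\theta=\eta=N^{-C}$.

\begin{theorem}\label{thm:labels}
Given a planar acyclic flow network on $n$ vertices and $0<\eps<1/2$, vectors $x_u,y_w$ with $\polylog(n/\eps)$ nonzeros each can be computed in $n\polylog(n/\eps)$ time so that, with probability at least $1-\eps$,
\[
|G(u,w)-\langle x_u,y_w\rangle|\le\eps\qquad\text{for all vertices }u,w .
\]
\end{theorem}

Labels support two operations on an accumulator vector. To \emph{inject} an amount $\delta$ at $u$, we add $\delta x_u$ to it. To \emph{read} $w$, we take its inner product with $y_w$. Each takes polylogarithmic time, and a reading approximates the amount of the injected water that passes through $w$.

\section{Flood-Time and Flow Queries}

We are now given a terrain, a rain distribution, $q$ queries $(e,t)$ with $0<t<T$, and $0<\eps<1/2$. Set $N=(n+|R|+q)\Phi/\eps$ and $L=\log N$. We scale so that $T=\rho=1$; all volumes are then at least $1/\Phi$. We first describe how to jump from one time to a later one, and then use this in a recursion over time.

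\subsection{A Downward Sweep}

The sweep is a version of the one in~\cite{LA19,LSAA20} that starts from an arbitrary time. Fix $t_0\le t$ and let $S=S(t_0)$. For a vector $r$ of amounts of water on the alive vertices, define
\[
I_a(r)=\sigma_a(t_0)+\sum_{\text{pools }y\in D(a)}\ \sum_ur(u)\,G_S(u,y).
\]
In particular $I_a(r)=\Vol(a)$ for $a\in S$. Let $r_{\rm root}$ be the rain that falls during $[t_0,t]$, moved by $\pi_S$. For an alive child $a$ of $v$, set $r_a=r_v$ if $a$ is an only child. If $a$ has a sibling $b$, set
\begin{equation}\label{eq:sweep}
r_a=r_v+\max\{0,\ I_b(r_v)-\Vol(b)\}\,\mathbf 1_a .
\end{equation}
Finally, let $W_a=I_a(r_a)$.

Suppose $v$ is not full at time $t$. Then no ancestor of $v$ is full, and every edge that enters $D(v)$ or an ancestor of $v$ starts at an ancestor of $v$. During $[t_0,t]$, the flow along this root path differs from that of $\cM_S$ in one respect only. Once a depression hanging off the path fills, the water that would have entered it enters its sibling instead.

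We argue by induction down the path. Flow is linear in its sources, so for a child $a$ of $v$, the value $I_a(r_v)$ is the content of $a$ at time $t_0$ plus all the water sent to it from above. An only child keeps this water until it is full. Two siblings overflow into each other until both are full. Hence $\sigma_a(t)=\min\{W_a,\Vol(a)\}$. If $a$ is not full, the amount it received from its sibling is the one added in~\eqref{eq:sweep}, which continues the induction.

Moreover, $W_a$ has the same value as for $t_0=0$. For an only child, $W_a=\sigma_v(t)$. For siblings $a,b$ we have $I_a(r_v)+I_b(r_v)=\sigma_v(t)$. If $b\notin S$, nothing has spilled across $v$ before $t_0$, and both terms are the same as for $t_0=0$. If $b\in S$, then $W_a=\sigma_v(t)-\Vol(b)$ for both starting times, because $b$ filled before $a$.

Write $W_a(t)$ for the value with $t_0=0$, which is defined for every vertex $a$. By induction on~\eqref{eq:sweep}, it is a nondecreasing convex function of the rain that vanishes when there is no rain. We have shown the following.

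\begin{lemma}\label{lem:sweep}
Let $a\notin S(t_0)$ be a vertex whose parent is not full at time $t\ge t_0$. Then the sweep from $t_0$ yields $W_a=W_a(t)$, and $\sigma_a(t)=\min\{W_a(t),\Vol(a)\}$.
\end{lemma}

\header{Avoiding near ties.}
Let $\Theta$ consist of the query times, the times at which the rain changes, and the multiples of $2^{-\lceil\log(1/\eps)\rceil}$ in $[0,1]$. We replace $R$ by $cR$, where $c$ is uniform in $[1-\eps,1]$.

By convexity, $W_a(t)/c$ is nondecreasing in $c$. So for $\gamma\le1/3$, the values of $c$ with $|W_a(t)-\Vol(a)|\le\gamma\Vol(a)$ lie in an interval of length at most $3\gamma$. Take $\gamma=N^{-C}$. By a union bound, with probability at least $1-\eps/2$,
\begin{equation}\label{eq:margin}
|W_a(t)-\Vol(a)|>\gamma/\Phi\qquad\text{for all non-root $a$ and all }t\in\Theta .
\end{equation}
This lets us find the states $S(t)$ exactly from approximate values.

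\subsection{Recursion over Time}

A subproblem is a time interval $(t_0,t_1]$. Let $S=S(t_0)$, and call the vertices of $S(t_1)\setminus S$ \emph{active}. Every alive descendant of an active vertex is active. Collect the active vertices, their parents and siblings, the vertices at which the rain changes in the interval, and the tails of the edges queried in its interior. The images of these vertices under $\pi_S$ are the \emph{terminals}. The size $m$ of the subproblem is the number of its active vertices, rain changes and queries, so there are $O(m)$ terminals.

A subproblem knows its active vertices, and which of their siblings lie in $S$. It also has the following data, each with error at most $\nu$:
\begin{enumerate}
\item $\sigma_a(t_0)$ for every active vertex $a$;
\item the rate $\beta(w)$ at which water passes through each terminal $w$ at time $t_0$;
\item labels for the submatrix of $G_S$ on the terminals.
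\end{enumerate}
We split the interval at a time $t\in\Theta$, and compute this information for both halves.

\header{The state at time $t$.}
For every change of the rain rate at a vertex $u$ by $\delta$ at a time $t'\in(t_0,t]$, inject $\delta(t-t')$ at $\pi_S(u)$. Add $(t-t_0)\beta(w)$ to every reading at $w$. Readings now account for all of $r_{\rm root}$.

Visit the parents $v$ of active vertices from the highest to the lowest. If $v$ has been found full, then so are its children. Otherwise compute $I_a(r_v)$ and $W_a$ for its active children $a$. An inactive sibling contributes nothing to~\eqref{eq:sweep}, because it is either in $S$ or not full at time $t_1$. Declare $a$ full if $W_a\ge\Vol(a)$. If $a$ is full and has a sibling that is not, inject $W_a-\Vol(a)$ at that sibling.

Earlier injections made outside the root path of $v$ do not reach $D(v)$. So these are the quantities of Lemma~\ref{lem:sweep}. We obtain $S'=S(t)$, and $\sigma_a(t)=W_a$ for the active vertices that are not yet full.

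To evaluate $I_a(r_v)$ we read the pools in $D(a)$, all of which are active. If $v$ is itself active, the values of its children sum to $W_v$. We then obtain the value of the child with more pools, or of the only child, without reading its pools. If $v$ is inactive, we read the pools of its active children directly; over all such $v$, these sets are disjoint. Each pool is therefore read $O(\log n)$ times.

\header{Flow in the new state.}
Let $Y$ be the set of vertices of $S'\setminus S$ whose parents are not in $S'$. We simulate $\cM_{S'}$ by a second sweep, which is linear.

Start from an empty accumulator and inject the given sources. Visit the vertices $y\in Y$ in decreasing order of the heights of their parents. Let $s_y$ be the sum of the readings at the pools of $\cM_S$ in $D(y)$. If $y$ has a sibling outside $S'$, inject $s_y$ there. For a terminal $w\notin S'$, output
\[
\alpha_w\cdot(\text{reading at }w)+\sum_{y\in Y\text{ a child of }w}s_y ,
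\]
where $\alpha_w$ is the probability that a drop at $w$ in $\cM_S$ does not pick a child in $Y$. With exact labels this is the flow through $w$ in $\cM_{S'}$, since the only change is that the water entering each $D(y)$ is handed to the parent of $y$. Every pool is read $O(1)$ times.

We use this sweep in two ways. First, we add $\beta(w)$ to each reading and inject the changes of the rain rate in $(t_0,t]$. This gives the rates at time $t$ through all terminals outside $S'$. Multiplying by edge weights answers the queries at time $t$; an original edge that leaves a negative saddle is represented by the corresponding edge of its inlet.

Second, the sweep is a linear straight-line program for a matrix $\widetilde M$ that approximates $G_{S'}$ on the terminals of $(t,t_1]$. These are terminals of $(t_0,t_1]$ as well, because $\pi_{S'}(u)$ is either $\pi_S(u)$ or the parent of a vertex in $Y$. Running the program backward multiplies by the transpose in the same time. We apply Lemma~\ref{lem:learn} to $\widetilde M$ to obtain the labels for $(t,t_1]$. The half $(t_0,t]$ simply keeps the part of the old data that it needs.

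\header{Starting and stopping.}
We begin with $S=\emptyset$, labels for all of $G$, and the rates at time $0$, which take one pass over the network. We run the first sweep once with $t=1$ and all non-root vertices treated as active. This finds $S(1)$ and sets up the subproblem $(0,1]$.

An interval is split at its midpoint while it is longer than $\eps$, and afterwards at the median query time in its interior. When neither rule applies, we report $t_1$ as the fill time of its active vertices. Intervals with no active vertices and no queries are discarded. The depth of the recursion is $O(L)$.

\header{Error analysis.}
In both sweeps, the amount spilled by a vertex $y\in Y$ depends linearly on the earlier spills. The coefficient $\Pi(y',y)$ is the probability that a drop placed at the sibling of $y'$ ends in $D(y)$. The matrix $\Pi$ is nonnegative and strictly triangular in the order of the sweep. Its row sums are at most $1$, because the sets $D(y)$ are disjoint. Hence the entries of $(I-\Pi)^{-1}$ are visiting probabilities, and are at most $1$.

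Suppose that all decisions so far are correct and all injected amounts are at most $N^{O(1)}$. Then each computed value differs by at most $N^{O(1)}\nu$ from the value that exact data would give for the same injections. Multiplying by $(I-\Pi)^{-1}$ shows that the spills, and hence all computed values, have error $N^{O(1)}\nu$. If this is less than $\gamma/\Phi$, then by~\eqref{eq:margin} the next decision is correct too, and the induction continues.

In particular, $\widetilde M$ is entrywise within $N^{O(1)}\nu$ of a principal submatrix of $G_{S'}$. By Theorem~\ref{thm:local}, which holds for all states at once, $\widetilde M$ is $(\ell,\eta+N^{O(1)}\nu)$-local. So the data for both halves have error $N^{O(1)}(\nu+\eta)$. Over $O(L)$ levels, all errors stay below $2^{O(L^2)}\eta$. We choose $\eta=2^{-CL^2}$. Then all decisions are correct, all rates have error less than $\eps$, and $\ell=O(L^7)$.

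\header{Running time.}
The tree operations within a subproblem take $O(m\log n)$ time, given a depth-first numbering of the merge tree. Each sweep takes $mL^{O(1)}$ time, and Lemma~\ref{lem:learn} asks for $L^{O(1)}$ sweeps. The sizes of the subproblems on one level sum to $O(n+|R|+q)$. The failure probabilities of Theorem~\ref{thm:local}, of~\eqref{eq:margin} and of all calls to Lemma~\ref{lem:learn} sum to at most $\eps$, once $N$ exceeds a constant. Undoing the scaling, we arrive at the main result.

\begin{theorem}\label{thm:main}
Let a terrain with $n$ vertices, a rain distribution $R$ on $[0,T]$, $q$ pairs (edge, time) and $0<\eps<1/2$ be given. Let $L=\log((n+|R|+q)\Phi/\eps)$. There is an algorithm that runs in $(n+|R|+q)L^{O(1)}$ time, chooses a number $c\in[1-\eps,1]$, and with probability at least $1-\eps$ returns the following for the rain $cR$ under the MFD model:
\begin{enumerate}
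\item the set of non-sink vertices flooded by time $T$, and the flood time of each with error at most $\eps T$;
\item the $q$ flow rates, each with error at most $\eps\rho$.
\end{enumerate}
\end{theorem}

By monotonicity, a flood time for $cR$ lies between those for $R$ and for $(1-\eps)R$. For steady rain, the factor $c$ only rescales time. In that case choose $T$ so that $\rho T$ is twice the volume below the highest finite vertex. Then every vertex floods by time $T$, and none before $T/\Phi$. Replacing $\eps$ by $\eps/(C\Phi)$ turns the additive error into a relative one.

The flow rate of an edge changes only when a depression fills or the rain changes. One run of the algorithm locates every fill time in a short interval of the dyadic grid. A second run, with the same $c$, queries the edge at the right ends of these intervals and at the rain changes. All these times lie in $\Theta$. Replacing $\eps$ by $\eps/(Cn)$ makes the total length of the intervals at most $\eps T$.

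\begin{corollary}\label{cor:main}
Each of the following can be computed in $(n+|R|)L^{O(1)}$ time, with probability at least $1-\eps$:
\begin{enumerate}
\item for steady rain, the flood times of all non-sink vertices, each within a factor $1\pm\eps$;
\item for any rain distribution and any edge, its flow-rate function for the rain $cR$, with error at most $\eps\rho$ outside a reported set of times of total length $\eps T$.
\end{enumerate}
\end{corollary}

\section{Conclusion}

We have shown that flooding under the MFD model can be simulated to high precision in near-linear time, even though the flow-rate functions may have quadratic total size. The reason is a low-rank structure that every planar acyclic flow network has, and that one random drainage tree reveals.

Several questions remain. Our flow queries must be known in advance, and we do not know whether a structure of near-linear size can answer them online in polylogarithmic time. We have not given an I/O-efficient version, which would be most useful if it made no assumption on the number of sinks. Finally, the ranks in Theorem~\ref{thm:local} are probably far from tight, and it would be interesting to measure them on real terrains.

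\end{document}
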